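# Bosonization of the Supersymmetric KdV Equation on the Full Infinite Grassmann Algebra: Global Solutions and Sharp Convergence Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expanding the $\mathcal N=1$ supersymmetric Korteweg–de Vries (SKdV) equation in $N$ fermionic parameters reduces it to the KdV equation and a chain of linear equations. Gao, Lou and Tang found special solutions for $N=2$ and asked for an extension to the full infinite Grassmann algebra. We give this extension for general initial data. The expansion converges for all time, with no smallness assumption, when the boson field lies in $H^s(\mathbb R)$, $s>-3/4$, and the fermion field lies in $H^{s+1/2}$ at high frequencies and in $\dot H^{-1/4}$ at low frequencies. It also converges for smooth localized data on nondecaying waves such as soliton–cnoidal waves. The exponents $-3/4$, $1/2$ and $-1/4$ are all sharp. In particular, some data lying in every Sobolev space have an expansion that diverges at every nonzero time.

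## I. Introduction

Bosonization replaces an equation containing anticommuting fields by equations for ordinary functions. For the SKdV equation of Manin, Radul and Mathieu [1,2], Gao and Lou [3] expanded the fields in $N$ Grassmann parameters and obtained a triangular system, BSKdV-$N$. Gao, Lou and Tang [4] allowed its unknowns to take values in an infinite even Grassmann algebra $G_e$. For $N=2$ they derived Bäcklund transformations and special solutions, including soliton–cnoidal waves. Their conclusions pose the extension to the full infinite Grassmann algebra as an open problem. The method has since been applied to other equations, for instance with two parameters in [5].

Much of the algebraic theory does not depend on the number of generators. This is true of the Painlevé test [6,7] and of the soliton, Darboux and Bäcklund formulas [8–10]. Such formulas, however, give special families or transform a solution already known. General data with infinitely many generators lead to an infinite series, and the question is whether it converges.

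The closest existence results we know are the following. Schmitt [11] showed for semilinear evolution equations that global solvability of the bosonic part carries over to Grassmann-valued data. The SKdV nonlinearity contains two derivatives and is outside that setting. Barros [12] proved local well-posedness in weighted spaces for a super KdV system with commuting unknowns. The KdV equation itself is globally well-posed in $H^s$ for $s>-3/4$ by [13,14], and for $s\ge-1$ by [15].

We work in Rogers' Banach–Grassmann algebra [16] and prove three results.

1. The SKdV equation is globally well-posed for $s>-3/4$ in the class described in the abstract, and its solutions are the limits of those of BSKdV-$N$ (Theorem 1).
2. Every real KdV solution with bounded derivatives carries global SKdV solutions with arbitrarily large smooth localized Grassmann data (Theorem 2).
3. None of the exponents in the first result can be improved, although the endpoint $s=-3/4$ is not decided. In particular, the principle of [11] fails for SKdV in all ordinary Sobolev spaces (Theorem 3).

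Sec. II sets up the infinite system. Sec. III contains the bilinear estimates, and Sec. IV constructs the general solution. Nondecaying waves are treated in Sec. V and sharpness in Sec. VI. Sec. VII collects the conclusions.

## II. Bosonization of the SKdV equation on the full Grassmann algebra

In components, the SKdV equation for an even field $u$ and an odd field $\xi$ is
$$u_t+u_{xxx}+6uu_x-3\xi\xi_{xx}=0,\qquad \xi_t+\xi_{xxx}+3(u\xi)_x=0. \tag{1}$$
With $z=u+\xi$, and since $\xi_x\xi_x=0$, it can be written as
$$z_t+z_{xxx}=Q(z,z),\qquad Q(z,z')=3\partial_x(\xi\xi'_x-uu'-u\xi').$$

Let $\zeta_1,\zeta_2,\dots$ anticommute. For a finite set $I\subset\mathbb N$, let $\zeta_I$ be the product of the $\zeta_i$, $i\in I$, in increasing order. For disjoint $J,L$ write $\zeta_J\zeta_L=\epsilon_{JL}\zeta_{J\cup L}$. Rogers' algebra consists of the sums $\sum c_I\zeta_I$ with $\sum|c_I|<\infty$. We expand
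$$z=\sum_I z_I(x,t)\,\zeta_I \tag{2}$$
with real coefficients. Here $z_I=u_I$ for even $|I|$, $z_I=\xi_I$ for odd $|I|$, and components of the wrong parity are zero.

The body $U=z_\emptyset$ solves $U_t+U_{xxx}+6UU_x=0$. Put $\mathcal L_cf=f_t+f_{xxx}+c(Uf)_x$. The other components solve
$$\mathcal L_6u_I=3\partial_x{\sum}'\epsilon_{JL}(\xi_J\xi_{L,x}-u_Ju_L),\qquad \mathcal L_3\xi_I=-3\partial_x{\sum}'\epsilon_{JL}u_J\xi_L, \tag{3}$$
where $\sum'$ runs over $I=J\sqcup L$ with $J,L\ne\emptyset$. We call this system BSKdV-$\infty$.

**Remark.** The system BSKdV-$N$ of [3] is the part with $I\subset\{1,\dots,N\}$. Its $G_e$-valued version [4] is the invariant reduction in which $z_I=0$ unless $|I\setminus\{1,\dots,N\}|$ is even. Theorems 1 and 2 therefore apply to both, for every $N$.

Call a real smooth KdV solution $U$ *admissible* if $\partial_x^jU$ is bounded on each strip $|t|\le T$ for every $j\geq0$. Schwartz initial data give an admissible Schwartz solution [17]. For admissible $U$, the standard energy method solves $\mathcal L_cf=h$ uniquely in the Schwartz class. By induction on $|I|$, Schwartz data $z_I^0$, $I\neq\emptyset$, thus determine a unique Schwartz solution of (3), which we call the *componentwise solution*. Its component $z_I$ depends only on the data $z^0_J$ with $J\subset I$.

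To measure the series (2), let $\langle k\rangle=(1+k^2)^{1/2}$. For $s,\sigma\in\mathbb R$ and $0\le a\le1/4$, define
$$\|f\|_{F^{\sigma,a}}=\big\||k|^{-a}\langle k\rangle^{\sigma+a}\hat f\big\|_{L^2},\qquad \|z\|_{\mathcal E^{s,\sigma,a}}=\sum_{|I|\ \rm even}\|u_I\|_{H^s}+\sum_{|I|\ \rm odd}\|\xi_I\|_{F^{\sigma,a}}.$$
These norms increase with $s$, $\sigma$ and $a$, and $F^{\sigma,0}=H^\sigma$. Data with finitely many nonzero components, all of them Schwartz, are dense. We abbreviate
$$\mathcal E^s=\mathcal E^{s,\,s+1/2,\,1/4}.$$
Since $L^{4/3}\subset\dot H^{-1/4}$, we have $H^\sigma\cap L^{4/3}\subset F^{\sigma,1/4}$. The condition $a=1/4$ thus asks for little decay.

Large data will be handled by the following form of the known quasi-nilpotence of elements without body.

**Lemma 1.** *Let $c_I\ge0$ be summable and let $\eta>0$. There are weights $w_I\le 1$ such that $w_\emptyset=1$, $\inf_Iw_I>0$, $w_{J\sqcup L}=w_Jw_L$, and $\sum_{I\ne\emptyset}w_Ic_I<\eta$.*

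*Proof.* Choose $r$ so that the sum of $c_I$ over $I\not\subset\{1,\dots,r\}$ is less than $\eta/2$. For $0<\varepsilon<1$ put $w_I=\varepsilon^{|I\cap\{1,\dots,r\}|}\ge\varepsilon^r$. Each nonempty subset of $\{1,\dots,r\}$ has weight at most $\varepsilon$, so a small $\varepsilon$ suffices. ∎

## III. Bilinear estimates for the BSKdV-∞ system

Let $(k,\tau)$ be dual to $(x,t)$, and put $\lambda=\tau-k^3$. Bourgain's space $X^{s,b}$ has the norm $\|\langle k\rangle^s\langle\lambda\rangle^b\hat f\|_{L^2}$. We use the estimate of Kenig, Ponce and Vega [13] (see also [18]): if $-3/4<s_0<-1/2$ and $b>1/2$ is sufficiently close to $1/2$, then
$$\|\partial_x(fg)\|_{X^{s_0,b-1}}\lesssim\|f\|_{X^{s_0,b}}\|g\|_{X^{s_0,b}}. \tag{4}$$
Since $\langle k_1+k_2\rangle\lesssim\langle k_1\rangle\langle k_2\rangle$, it also holds with any $s\ge s_0$ in place of $s_0$.

Fix $s>-3/4$. Choose $0<\delta<1/4$ with $s_0=\delta-3/4\le s$, and then $b\in(1/2,3/4)$ as in (4). For bosons we use $X=X^{s,b}$ and $X'=X^{s,b-1}$.

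Fermions need more time regularity at low frequencies. Put
$$m(k)=|k|^{-1/4}\langle k\rangle^{3/4},\qquad \beta(k)=\begin{cases}3/4+\delta,&|k|\le1,\\ b,&|k|>1,\end{cases}$$
$$\|f\|_Y=\|m(k)\langle k\rangle^s\langle\lambda\rangle^{\beta(k)}\hat f\|_{L^2},\qquad \|f\|_{Y'}=\|m(k)\langle k\rangle^s\langle\lambda\rangle^{\beta(k)-1}\hat f\|_{L^2}.$$
The factor $m(k)\langle k\rangle^s$ is the weight of $F^{s+1/2,1/4}$. We note that
$$m(k)\ge\langle k\rangle^{1/2},\qquad m(k)\langle k\rangle^s\ge|k|^{-1/4},\qquad \beta(k)\ge b. \tag{5}$$

**Lemma 2.** *One has*
$$\|\partial_x(fg_x)\|_{X'}\lesssim\|f\|_Y\|g\|_Y,\qquad \|\partial_x(fg)\|_{Y'}\lesssim\|f\|_Y\|g\|_X. \tag{6}$$

*Proof.* Give $f$, $g$ and the product the variables $(k_1,\lambda_1)$, $(k_2,\lambda_2)$ and $(k,\lambda)$. Then
$$k=k_1+k_2,\qquad \lambda=\lambda_1+\lambda_2-\Omega,\qquad \Omega=3kk_1k_2,$$
so one of $|\lambda|,|\lambda_1|,|\lambda_2|$ is at least $|\Omega|/3$.

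After the weights are absorbed, each estimate states that a convolution with a nonnegative multiplier $M$ maps $L^2\times L^2$ to $L^2$. We split the domain into finitely many regions. By duality and the Cauchy–Schwarz inequality, it suffices in each region to bound $\int M^2$ uniformly, with one of the three pairs of variables held fixed.

Let $M_0$ be the multiplier of (4) with index $s$. The two multipliers in (6) are at most
$$\frac{|k_2|}{m(k_1)m(k_2)}M_0\qquad\text{and}\qquad \frac{m(k)}{m(k_1)}\langle\lambda\rangle^{\beta(k)-b}M_0 .$$
If $|k_2|\le10\langle k_1\rangle$, the first is $\lesssim M_0$ by (5). So is the second if also $|k|>1$. These regions are covered by (4), and two cases remain.

Below, $\Omega$ is quadratic in the frequency being integrated, so the change of variable to $\Omega$ is at most two-to-one. We also use the following elementary bound, valid because $0<2-2b<1<2b$:
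$$\int_{|\Omega|\le3|\mu|}\int_{\mathbb R}\langle\nu\rangle^{-2b}\langle\mu+\nu-\Omega\rangle^{2b-2}\,d\nu\,d\Omega\lesssim\int_{|\Omega|\le3|\mu|}\langle\mu-\Omega\rangle^{2b-2}\,d\Omega\lesssim\langle\mu\rangle^{2b-1}. \tag{7}$$

**Case I: $K=|k_2|>10\langle k_1\rangle$, in either estimate.** Here $|k|\sim K$, $|k|>1$ and $|\Omega|\sim K^2|k_1|$. By (5), the frequency factor of either multiplier is $\lesssim K^{3/2}|k_1|^{1/4}$. Hence
$$M^2\lesssim K^2|\Omega|^{1/2}\langle\lambda\rangle^{2b-2}\langle\lambda_1\rangle^{-2\beta(k_1)}\langle\lambda_2\rangle^{-2b}.$$
With $k$ or $k_2$ fixed, $|d\Omega/dk_1|\sim K^2$. With $k_1$ fixed, $|d\Omega/dk_2|\sim K|k_1|$.

(a) Suppose $|\Omega|\le3|\lambda|$, and fix $(k,\lambda)$. Since $b<3/4$, we have $|\Omega|^{1/2}\langle\lambda\rangle^{2b-2}\lesssim1$. Therefore
$$\int M^2\lesssim\iint\langle\lambda_1\rangle^{-2b}\langle\lambda+\Omega-\lambda_1\rangle^{-2b}\,d\Omega\,d\lambda_1\lesssim1. \tag{8}$$

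(b) Suppose $|\Omega|\le3|\lambda_2|$, and fix $(k_2,\lambda_2)$. By (7),
$$\int M^2\lesssim\langle\lambda_2\rangle^{1/2-2b}\langle\lambda_2\rangle^{2b-1}\le1.$$

(c) Suppose $|\Omega|\le3|\lambda_1|$ and $|k_1|\le1$, and fix $(k,\lambda)$. Then $|\Omega|^{1/2}\langle\lambda_1\rangle^{-2\beta(k_1)}\lesssim\langle\lambda_1\rangle^{-1-2\delta}$. The bound (8) holds with this integrable factor in place of $\langle\lambda_1\rangle^{-2b}$.

(d) Suppose $|\Omega|\le3|\lambda_1|$ and $|k_1|>1$, and fix $(k_1,\lambda_1)$. Now
$$K^2|\Omega|^{1/2}\,dk_2\sim K^2|k_1|^{-1/2}\,d\Omega\lesssim|\Omega|\,d\Omega\lesssim\langle\lambda_1\rangle\,d\Omega.$$
By (7), $\int M^2\lesssim\langle\lambda_1\rangle^{1-2b}\langle\lambda_1\rangle^{2b-1}=1$.

**Case II: $|k|\le1$, in the second estimate.** Put $K=\langle k_1\rangle\sim\langle k_2\rangle$. Since $-2s-1/2\le1-2\delta$,
$$M^2\lesssim|k|^{3/2}K^{2-4\delta}\langle\lambda\rangle^{2\delta-1/2}\langle\lambda_1\rangle^{-2b}\langle\lambda_2\rangle^{-2b}.$$
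On $|k_1|\le10$ the integral with $(k,\lambda)$ fixed is bounded. Assume $|k_1|>10$, so that $|\Omega|\sim|k|K^2$.

(a) Suppose $|\Omega|\le3|\lambda|$, and fix $(k,\lambda)$. Then $|d\Omega/dk_1|\sim|k|K$, and
$$|k|^{3/2}K^{2-4\delta}\,dk_1\sim|k|^{1/2}K^{1-4\delta}\,d\Omega\lesssim|\Omega|^{1/2-2\delta}\,d\Omega\lesssim\langle\lambda\rangle^{1/2-2\delta}\,d\Omega.$$
This reduces the integral to (8).

(b) Suppose $|\Omega|\le3|\lambda_j|$ with $j=1$ or $2$, and fix $(k_j,\lambda_j)$. Then $|d\Omega/dk|\sim K^2$ and $M^2\lesssim K^2\langle\lambda_1\rangle^{-2b}\langle\lambda_2\rangle^{-2b}$. Hence $\int M^2\lesssim\langle\lambda_j\rangle^{1-2b}\le1$. ∎

For rough functions, the nonlinear terms are defined by (4) and (6) as limits of the same terms for spatial frequency truncations. This definition is local in time.

## IV. General solution of the BSKdV-∞ system

We first solve the system when the body is small, and then remove this restriction by scaling.

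**A. Small body**

Let $S(t)=e^{-t\partial_x^3}$, and let $\psi\in C_c^\infty(\mathbb R)$ equal $1$ on $[-1,1]$. For $1/2<b<1$, the standard linear estimates [13,19] are $X^{s,b}\subset C_b(\mathbb R;H^s)$ and
$$\|\psi(t) S(t)f\|_{X^{s,b}}\lesssim\|f\|_{H^s},\qquad\Big\|\psi(t)\int_0^tS(t-t')h(t')\,dt'\Big\|_{X^{s,b}}\lesssim\|h\|_{X^{s,b-1}}.$$
They hold at each frequency $k$ separately. They therefore also hold for $Y$, $Y'$ and $F^{s+1/2,1/4}$.

Take any weights with the properties in Lemma 1, and let $\|\cdot\|_w$ be the norm of $\mathcal E^s$ with these weights inserted. It is an equivalent norm. Let $W$ be the Banach space with norm
$$\|z\|_W=\sum w_I\|u_I\|_X+\sum w_I\|\xi_I\|_Y .$$
Consider the equation
$$z=\psi(t) S(t)z^0+\mathcal B(z,z),\qquad\mathcal B(z,z')=\psi(t)\int_0^tS(t-t')Q(z,z')\,dt'. \tag{9}$$
Since $w_{J\sqcup L}=w_Jw_L$, the estimates (4) and (6) give
$$\|\psi S(t)z^0\|_W\le C\|z^0\|_w,\qquad\|\mathcal B(z,z')\|_W\le C\|z\|_W\|z'\|_W,$$
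where $C$ does not depend on the weights.

Put $\rho=1/(8C^2)$. If $\|z^0\|_w<\rho$, the right side of (9) is a contraction of the ball $\|z\|_W\le2C\rho$. It is polynomial in $(z^0,z)$, so the fixed point is real analytic in $z^0$. On $[-1,1]$ its body is the usual KdV solution.

By Lemma 1, every $z^0\in\mathcal E^s$ with $\|z^0_\emptyset\|_{H^s}<\rho$ satisfies $\|z^0\|_w<\rho$ for suitable weights. Thus the solution exists on $[-1,1]$ however large the other components are.

For data with finitely many nonzero components, all Schwartz, the fixed point equals the componentwise solution on $[-1,1]$. Indeed, the bodies agree. Suppose that the components agree for all proper subsets of $I$, and let $d$ be the difference at $I$. A Schwartz solution multiplied by $\psi$ lies in $X\cap Y$, so $d$ is the restriction of an element of $X$ or $Y$. It satisfies
$$d=-c\int_0^tS(t-t')(z_\emptyset d)_x\,dt',\qquad c=6\text{ or }3.$$
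In the norm of restrictions to $[-1,1]$, this gives $\|d\|\le2C\|z_\emptyset\|_X\|d\|\le\frac12\|d\|$. Hence $d=0$.

**B. Arbitrary body**

Let $z^0\in\mathcal E^s$ and $T>0$. By [14], the real KdV equation is globally well-posed in $H^s$ for $s>-3/4$. So the KdV solution $U$ with datum $z^0_\emptyset$ is bounded in $H^s$ on $[-T,T]$. Equation (1) is invariant under
$$u\mapsto\mu^2u(\mu x,\mu^3t),\qquad\xi\mapsto\mu^{3/2}\xi(\mu x,\mu^3t).$$
This acts on data as an isomorphism of $\mathcal E^s$. For $\mu\le1$ it multiplies the $H^s$ norm of the body by at most $\mu^{3/2+\min(s,0)}$. Choose $\mu$ so small that the rescaled body has norm below $\rho$ on the whole rescaled interval.

Part A now applies successively at each integer time, in both directions, with new weights at each step. After finitely many steps we obtain an analytic solution map from a neighbourhood of $z^0$ into $C([-T,T];\mathcal E^s)$. These local maps agree with the componentwise solution on a dense set, and hence with each other. We have proved the following theorem.

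**Theorem 1 (*Global bosonization theorem*).** *Let $s>-3/4$ and $T>0$. The solution maps of the systems BSKdV-$N$ on Schwartz data have a unique common continuous extension*
$$\mathcal E^s\longrightarrow C([-T,T];\mathcal E^s).$$
*This extension is real analytic, and its values solve the SKdV equation (1). For every datum in $\mathcal E^s$,*
$$\sum_{|I|\ \rm even}\sup_{|t|\le T}\|u_I(t)\|_{H^s}+\sum_{|I|\ \rm odd}\sup_{|t|\le T}\|\xi_I(t)\|_{F^{s+1/2,1/4}}<\infty .$$
*In particular, the solutions of BSKdV-$N$ with truncated data converge to the full solution as $N\to\infty$, uniformly for $|t|\le T$.*

## V. Solutions on nondecaying waves

Theorem 1 requires a decaying body, which excludes the soliton–cnoidal waves of [4]. For these we use Kato's local smoothing argument [17].

Let $U$ be admissible, let $T>0$, and let $n\ge11$ be an integer. Put
$$\|f\|_n=\sum_{i=0}^2\sum_{l=0}^{n-2i}\|\langle x\rangle^i\partial_x^lf\|_{L^2},\qquad [f]=\sup_{|t|\le T}\|f(t)\|_n+\|\langle x\rangle^{-1}\partial_x^{n+1}f\|_{L^2_{t,x}}.$$
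Space-time norms are taken over $|t|\le T$, and constants may depend on $U$, $T$ and $n$.

**A. The linear estimate**

We claim that Schwartz solutions of $\mathcal L_cf=h_x$, $c\in\{3,6\}$, satisfy
$$[f]\lesssim\|f(0)\|_n+\sum_{l\le n}\|\langle x\rangle\partial_x^lh\|_{L^2_{t,x}}+\sum_{l\le n-3}\|\langle x\rangle^2\partial_x^lh\|_{L^2_{t,x}}. \tag{10}$$

Let $\chi=2+\arctan x$, so that $\chi\sim1$ and $\chi'=\langle x\rangle^{-2}$. For $v=\partial_x^lf$ with $l\le n$, integration by parts gives
$$\frac d{dt}\int\chi v^2+3\int\chi'v_x^2=\int\chi'''v^2-2c\int\chi v\,\partial_x^{l+1}(Uf)-2\int(\chi'v+\chi v_x)\,\partial_x^lh .$$
The highest-order part of the middle term is $c\int(\chi U)_xv^2$. So the first two terms on the right are $O(\|f\|_{H^n}^2)$. The last term is at most
$$\int\chi'v_x^2+C\|v\|_{L^2}^2+C\|\langle x\rangle\partial_x^lh\|_{L^2}^2.$$
Summing over $l$ and applying Gronwall's inequality bounds $\sup\|f\|_{H^n}$ and the smoothing term of $[f]$ for $t\ge0$. For $t\le0$ use $\chi=2-\arctan x$.

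For the weighted terms we have
$$\mathcal L_c(xf)=xh_x+3f_{xx}+cUf,\qquad\mathcal L_c(x^2f)=x^2h_x+6xf_{xx}+6f_x+2cxUf.$$
Apply the ordinary energy estimate $\sup\|v\|_{H^j}\lesssim\|v(0)\|_{H^j}+\|\mathcal L_cv\|_{L^1_tH^j}$, first to $xf$ with $j=n-2$ and then to $x^2f$ with $j=n-4$. This proves (10).

**B. Summation of the series**

In (3), $h$ is a sum of products $fg$ and $fg_x$. Their derivatives of order $l\le n$ are sums of terms $\partial_x^if\,\partial_x^jg$ with $i+j\le l+1$. The smaller of $i,j$ is at most $(n+1)/2\le n-5$. By Sobolev embedding, that factor multiplied by $\langle x\rangle^2$ is bounded in $L^\infty$ by its norm $[\,\cdot\,]$.

The other factor is controlled in $L^2_{t,x}$ with the weight $\langle x\rangle^{-1}$, and with no weight when $l\le n-3$. Thus (10) gives
$$[z_I]\le C\|z_I^0\|_n+C{\sum}'[z_J][z_L],\qquad I\ne\emptyset .$$

Suppose that $\sum_{I\neq\emptyset}\|z_I^0\|_n<\infty$. By Lemma 1 there are weights with
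$$\eta:=C\sum_{I\ne\emptyset}w_I\|z_I^0\|_n\le\frac1{4C}.$$
The sums $\Sigma_r=\sum_{1\le|I|\le r}w_I[z_I]$ satisfy $\Sigma_0=0$ and $\Sigma_r\le\eta+C\Sigma_{r-1}^2$. By induction $\Sigma_r\le2\eta$ for all $r$. Since $\inf w_I>0$, we obtain the following theorem.

**Theorem 2 (*Background theorem*).** *Let $U$ be an admissible KdV solution and let $n\ge11$. Let $z_I^0$, $I\ne\emptyset$, be Schwartz functions with $\sum_{I\ne\emptyset}\|z_I^0\|_n<\infty$. Then the componentwise solution satisfies*
$$\sum_{I\ne\emptyset}\sup_{|t|\le T}\|z_I(t)\|_n<\infty\qquad\text{for every }T>0.$$
*Hence (2) is a global classical solution of (1) with body $U$ and values in Rogers' algebra.*

**Example (*Soliton–cnoidal waves*).** Solitons on a constant background, cnoidal waves, and real nonsingular soliton–cnoidal waves such as those of [4] are admissible. In [4], special solutions of the linear equations of BSKdV-2 are sought on these waves by separation of variables. Theorem 2 extends each such wave to the full algebra, with one free function for every nonempty $I$, subject only to summability.

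## VI. Divergence of the bosonization series and sharpness

We construct two families of solutions with finitely many generators, and then combine infinitely many members of them.

In each family, the component containing all the generators is multilinear in the nonzero components of the datum. We call it the *top component*. Its norm at time $t$, divided by the product of the norms of those data components, is the *amplification* $R(t)$.

Fix an integer $n\ge1$. All bounds below are for $K\to\infty$, uniformly on $1/n\le|t|\le n$.

**A. A short wave crossing long fermionic waves**

Interactions between low and high frequencies are a known obstruction to iteration methods for Benjamin–Ono type equations [20], and low-frequency weights are a known remedy [21]. Here we need the interaction at arbitrarily high order, and we must rule out cancellation caused by anticommutativity.

Choose a positive Schwartz function $G$ with $\hat G$ compactly supported. An example is $|h|^2*|h|^2$ with $0\ne\hat h\in C_c^\infty$. For $d\ge1$ put
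$$y=x/K^2,\qquad\varphi=Kx+K^3t,\qquad g(y)=\sum_{j=1}^d\zeta_j\,y^{j-1}G(y).$$
We use two kinds of data:
$$\text{odd:}\quad \xi^0=K^{-3/2}g+\omega G\cos Kx,\quad u^0=0,\quad\omega=\zeta_{d+1};$$
$$\text{even:}\quad \xi^0=K^{-3/2}g,\quad u^0=K^{1/2}\omega G\cos Kx,\quad\omega=\zeta_{d+1}\zeta_{d+2}.$$
Here $g$ and $G$ are evaluated at $y$. Write the solution as
$$\xi=K^{-3/2}p+\operatorname{Re}(e^{i\varphi}A),\qquad u=K^{-2}q+K^{1/2}\operatorname{Re}(e^{i\varphi}B).$$
The functions $p,q$ of $(y,t)$ involve only $\zeta_1,\dots,\zeta_d$. The complex amplitudes $A,B$ are multiples of $\omega$. Since $\omega^2=0$, all terms quadratic in the amplitudes vanish.

Put $P=i+K^{-3}\partial_y$ and $\mathcal T=\partial_t-3\partial_y+3iK^{-3}\partial_y^2+K^{-6}\partial_y^3$. Equation (1) is satisfied exactly if
$$\begin{aligned}
p_t+K^{-6}p_{yyy}&=-3K^{-4}(qp)_y,\\
q_t+K^{-6}q_{yyy}&=-6K^{-4}qq_y+3K^{-5}pp_{yy},\\
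\mathcal TA&=-3P(Bp+K^{-1}qA),\\
\mathcal TB&=3pP^2A+3K^{-6}Ap_{yy}-6K^{-1}P(qB).
\end{aligned}\tag{11}$$

This is a finite triangular system whose data do not depend on $K$. By induction on the Grassmann degree, all components have Fourier support in a fixed compact set. On such functions, derivatives and products are bounded in $L^2$. Duhamel's formula and the same induction show that the solution converges in $L^2_y$, locally uniformly in $t$, to the solution of
$$p=g,\quad q=0,\qquad(\partial_t-3\partial_y)A=-3igB,\qquad(\partial_t-3\partial_y)B=-3gA .$$

Integrate $d$ times along the characteristics, and put $y_i=y+3(t-t_i)$. For $t>0$, the coefficient of $\zeta_1\cdots\zeta_d\,\omega$ is a constant of modulus $3^d$ times
$$G(y+3t)\int_{0<t_1<\dots<t_d<t}\det\big(y_i^{\,j-1}\big)_{i,j=1}^d\ \prod_{i=1}^dG(y_i)\;dt_1\cdots dt_d. \tag{12}$$
For $t<0$ the inequalities are reversed. The Vandermonde determinant has a fixed sign on the simplex, so (12) is nonzero for $t\neq0$. By continuity, its $L^2_y$ norm is bounded below on $1/n\le|t|\le n$.

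We now compare norms in the variable $x$.

- Each long-wave datum has $F^{\sigma,a}$ norm $\sim K^{2a-1/2}$.
- The short-wave datum and the top component have frequencies $\pm K+O(K^{-2})$. Each has $F^{\sigma,a}$ norm $\sim K^{\sigma+1}$ if it is fermionic, and $H^s$ norm $\sim K^{s+3/2}$ if it is bosonic.

For odd data and even $d$, the top component is fermionic. Measuring it in $H^r$ gives
$$R\sim K^{\,r-\sigma+d(1/2-2a)}. \tag{13}$$
For $d=1$ and $a=1/4$, measuring everything in $\mathcal E^{s,\sigma,1/4}$ gives
$$R\sim K^{\,s+1/2-\sigma}\ \text{ for odd data},\qquad R\sim K^{\,\sigma-s-1/2}\ \text{ for even data}. \tag{14}$$

**B. Three short bosonic waves**

This family adapts Bourgain's cubic obstruction for the KdV equation [22]. Take $\xi^0=0$ and $u^0=\sum_{j=1}^3f_j\,\zeta_{2j-1}\zeta_{2j}$, allowing complex $f_j$ for the moment.

For $f_j=e^{ik_jx}$ and $k=k_1+k_2+k_3$, two integrations of (3) give the top component $\Gamma(t)e^{i(kx+k^3t)}$, where
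$$\Gamma(t)=-\frac{12ik}{k_1k_2k_3}\int_0^t\Big(ke^{-i\Omega t'}-\sum_{l=1}^3k_le^{-i\Omega_lt'}\Big)dt',$$
$$\Omega=3(k_1+k_2)(k_1+k_3)(k_2+k_3),\qquad\Omega_l=3kk_l(k-k_l).$$

Put $\gamma=(144nK)^{-1/2}$ and choose $0\le\phi\in C_c^\infty(1,2)$, $\phi\neq0$. Let
$$\hat f_1(k)=\hat f_2(k)=\phi\big((k-K)/\gamma\big),\qquad\hat f_3(k)=\phi\big((k+K)/\gamma\big).$$
On these supports $|\Omega t|\le1$ and $|\Omega_l|\gtrsim K^2\gamma$. The terms containing $\Omega_l$ therefore contribute $O(K^{-5/2})$ to $\Gamma$. Since $k_1k_2k_3<0$, it follows that $\operatorname{sgn}(t)\operatorname{Im}\Gamma\gtrsim K^{-1}$.

The Fourier transform of the top component thus has modulus $\gtrsim K^{-1}\hat f_1*\hat f_2*\hat f_3$, and its $H^s$ norm is $\gtrsim K^{s-1}\gamma^{5/2}$. As $\|f_j\|_{H^s}\sim K^s\gamma^{1/2}$, we get
$$R\gtrsim K^{-2s-3/2}. \tag{15}$$

To obtain real data, replace each $f_j$ by its real or imaginary part, and place the eight resulting data on disjoint sets of generators. By trilinearity, the norms of their top components add up to at least the norm of the complex one.

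**C. Infinitely many generators**

Suppose that $R\to\infty$ in one of these families. Multiply each data component by a constant so that they have equal norms with sum $2^{-n}$. For large $K$, the top components then have total norm at least $1$ on $1/n\le|t|\le n$.

Make this choice for every $n$, using disjoint sets of generators, and add the data. Since $z_I$ depends only on the data indexed by subsets of $I$, all these top components appear unchanged in the componentwise solution. The sum of their norms is infinite at every $t\ne0$.

For $a=1/4$ and $\sigma\ne s+1/2$ we apply this to (14), and for $s<-3/4$ to (15). For $a<1/4$ we use (13), with the $n$-th datum measured in $\mathcal E^{n,n,a_n}$ and
$$a_n=\frac14-\frac1{4n},\qquad r=-n,\qquad d=4n^2+2 .$$
Then $R\sim K^{1/n}\to\infty$. Because the norms are monotone in their indices, one datum serves for all $s$, $\sigma$, $r$ and $a<1/4$ at once. This proves the following theorem.

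**Theorem 3 (*Divergence theorem*).**

*(i) There is a datum with $u^0=0$ and Schwartz components which belongs to $\mathcal E^{s,\sigma,a}$ for all $s,\sigma\in\mathbb R$ and all $0\le a<1/4$, and whose componentwise solution satisfies*
$$\sum_I\|z_I(t)\|_{H^r}=\infty\qquad\text{for every }t\ne0\text{ and every }r\in\mathbb R.$$

*(ii) Suppose that $s<-3/4$, or that $a=1/4$ and $\sigma\ne s+1/2$. Then there is a datum in $\mathcal E^{s,\sigma,a}$, with zero body and Schwartz components, whose componentwise solution lies outside $\mathcal E^{s,\sigma,a}$ at every $t\ne0$.*

**Remark.** The obstruction is already present for finite $N$. Taking $a=0$ and $d=N-1$ in (13) shows that, for odd $N\geq3$, BSKdV-$N$ loses at least $(N-1)/2$ derivatives in ordinary Sobolev spaces. In particular, the solution map of BSKdV-3 is discontinuous at zero in every space $H^s\times H^\sigma$.

## VII. Conclusions

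The bosonization of the SKdV equation extends to the full infinite Grassmann algebra, which answers the question of [4] for Rogers' algebra on the real line. It produces global solutions for general data of any size, with decaying bodies and also on soliton–cnoidal waves.

Theorems 1 and 3 together give an exact criterion. Let $0\le a\le1/4$ and $s\ne-3/4$. The series (2) converges in $\mathcal E^{s,\sigma,a}$ for all data in that space, even for a short time depending on the datum, if and only if
$$a=\tfrac14,\qquad\sigma=s+\tfrac12,\qquad s>-\tfrac34 .$$
In that case it converges for all time. The half derivative between the two fields matches the order of the superderivative. The threshold $-3/4$ is higher than the threshold $-1$ of the KdV equation itself [15], because the Grassmann components contain the derivatives of the KdV solution map.

We have not decided the endpoint $s=-3/4$, and we have not treated bodies with poles.
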